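\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage[british]{babel}

\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cv}{^{\smile}}
\newcommand{\Zar}{Zarecki\u{\i}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{pro}[thm]{PROPOSITION}
\newenvironment{proof}{\par\noindent PROOF:\begin{quotation}}{$\Box$\end{quotation}}

\title{Coproducts of monoids of binary relations: obstructions, orders and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric group, the full transformation monoid and the partition lattice of an infinite set $\Omega$ each contain a coproduct of two copies of themselves. Bergman asked whether the same is true of the monoid $\Rel(\Omega)$ of all binary relations on $\Omega$. We show that it is not: the monoid coproduct of two copies of $\Rel(\Omega)$ embeds in $\Rel(X)$, as a monoid or as a semigroup, only if $|X|\geq 2^{|\Omega|}$. The reason is that every homomorphism from $\Rel(\Omega)$ to the relations on a smaller set preserves inclusion. We then show that there is no other obstruction. The coproduct of $2^{|\Omega|}$ copies of $\Rel(\Omega)$ in the category of ordered monoids embeds in $\Rel(\Omega)$ as an ordered semigroup. Their coproduct in the category of ordered monoids of binary relations, with equality as the identity element, embeds in $\Rel(\Omega)$ as an ordered monoid. These theorems determine exactly which elements of the coproduct can be distinguished by homomorphisms into $\Rel(\Omega)$.
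\end{abstract}

We fix an infinite set $\Omega$, of cardinality $\kappa$, and work in ZFC. The monoid of all binary relations on a set $X$ is written $\Rel(X)$, and products are read from left to right.

\section{Introduction}

By Cayley's theorem, the symmetric group $\Sym(\Omega)$ contains every group of cardinality at most $\kappa$. It also contains many larger groups. De Bruijn \cite{debruijn} proved in 1957 that it contains the coproduct (free product) of two copies of itself, and indeed of $2^\kappa$ copies. Bergman \cite{bergman} proved the corresponding statements for the monoid of all maps $\Omega\to\Omega$ and for the endomorphism algebra of a vector space with basis $\Omega$. Wehrung \cite{wehrung} did so for the lattice of equivalence relations on $\Omega$.

The fifth structure studied in \cite{bergman} is $\Rel(\Omega)$, and there the question was left open.
\begin{quote}
Does $\Rel(\Omega)$ contain the monoid coproduct of two copies of itself?
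\end{quote}
Bergman obtained partial results in the positive direction. In particular, he showed that the monoid of reflexive relations on $\Omega$ contains the coproduct of $2^\kappa$ copies of itself. He also showed that $\Rel(\Omega)$ contains the \emph{semigroup} coproduct of $2^\kappa$ copies of itself, in which the identity elements of the factors are kept apart. We know of no later progress on the question.

We show that the answer is negative, for every infinite $\Omega$. The obstruction is the inclusion order. Although it plays no part in the definition of a homomorphism $\Rel(\Omega)\to\Rel(X)$, it is automatically preserved when $|X|<2^\kappa$. Once the two factors share an identity element, the empty relation of one factor lies below it and the full relation of the other lies above it. These two elements then behave like an interior operator and a closure operator, and satisfy Kuratowski's identity \cite{kuratowski}, which fails in the coproduct. For countable $\Omega$ and $X$, preservation of inclusion can also be deduced from the automatic continuity theorem of Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and P\'eresse \cite{elliott}, since inclusion is the specialisation order of the relevant topology. Our proof is a direct count, valid in all cardinalities. The same threshold $2^\kappa$ was found by Ara\'ujo and Wehrung \cite{araujo} for a different problem, that of embedding a full transformation monoid in the dual of another.

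Most of the paper is devoted to showing that order is the \emph{only} obstruction. \Zar\ \cite{zarecki} represented an ordered semigroup by letting an element $a$ relate $x$ to $y$ when $y\leq xa$. This applies to the ordered coproduct of copies of $\Rel(\Omega)$, but it uses $2^\kappa$ points, exactly the number at which our obstruction disappears. Restricting the points to products of finite relations is not enough: the factors have a common identity element, which is infinite, and it has to be approximated in all the factors at once. We find approximations that are consistent with the multiplication, and so bring the number of points down to $\kappa$.

Section~\ref{basic} defines two preorders on the coproduct and reduces the embedding problems to the case of finitely many factors. Section~\ref{negative} answers Bergman's question (Theorem~\ref{no}). Section~\ref{semigroup} embeds the ordered coproduct in $\Rel(\Omega)$ as a semigroup (Theorem~\ref{semi}). Section~\ref{monoid} treats homomorphisms that send the identity element to equality, which requires a different construction (Theorem~\ref{unital}). Section~\ref{consequences} combines these results. All the proofs are self-contained.

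\section{Definitions and basic facts}\label{basic}

\subsection{Words, representations and two preorders}

For relations $a,b$ we write
\[
ab=\set{(x,y):\exists z\,((x,z)\in a\wedge (z,y)\in b)},
\]
and $a\cv$ and $\ran(a)$ denote the converse and the range of $a$. The equality relation on a set $A$ is $1_A$, and we put $1=1_\Omega$ and $\nabla=\Omega\times\Omega$. Functions and partial functions are identified with their graphs.

Let $I$ be a non-empty set, whose members we call \emph{colours}. A \emph{letter} is a symbol $[a]_i$ with $a\in\Rel(\Omega)$ and $i\in I$, and a \emph{word} is a finite string of letters. The empty word is $\Lambda$. The coproduct $P_I$ of $|I|$ copies of the monoid $\Rel(\Omega)$ is generated by the letters, subject to
\begin{equation}\label{eq:pres}
[a]_i[b]_i=[ab]_i,\qquad [1]_i=\Lambda.
\end{equation}
Each element of $P_I$ is named by a unique \emph{reduced} word, that is, one with no letter $[1]_i$ and no two adjacent letters of the same colour. Replacing a factor $[a]_i[b]_i$ by $[ab]_i$ is called \emph{merging}. A \emph{subproduct} of a word is the product in $\Rel(\Omega)$, taken in order, of the relations in some subsequence of its letters. The empty subsequence gives the subproduct $1$. A word has only finitely many subproducts.

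A \emph{representation} of $P_I$ over $X$ is a semigroup homomorphism $\varphi\colon P_I\to\Rel(X)$. Equivalently, it is a family of semigroup homomorphisms $\varphi_i\colon\Rel(\Omega)\to\Rel(X)$, for $i\in I$, such that $\varphi_i(1)$ does not depend on $i$. It is \emph{unital} if $\varphi_i(1)=1_X$, and \emph{monotone} if each $\varphi_i$ preserves inclusion.

We use two preorders on $P_I$, and hence on words.
\begin{itemize}
\item $u\leq v$ means that $v$ can be obtained from $u$ in finitely many steps, each of which either enlarges the relation in one letter or applies one of the equations \eqref{eq:pres}, in either direction, to a factor.
\item $u\preceq v$ means that $\varphi(u)\subseteq\varphi(v)$ for every monotone unital representation $\varphi$, over a set of any size.
\end{itemize}
Both are compatible with multiplication, and clearly
\begin{equation}\label{eq:sound}
u\leq v\ \Longrightarrow\ \varphi(u)\subseteq\varphi(v)\quad\text{for every monotone representation }\varphi.
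\end{equation}
The ordered quotient of $(P_I,\leq)$ is the coproduct of the copies of $(\Rel(\Omega),\subseteq)$ in the category of ordered monoids. The ordered quotient of $(P_I,\preceq)$ is their coproduct among the ordered monoids that embed, as ordered monoids, in some $(\Rel(Y),\subseteq)$. The latter class is much more complicated than the class of all ordered monoids: Hirsch \cite{hirsch} showed that it is not finitely axiomatisable.

\subsection{Reduction to finitely many colours}

The next lemma is de Bruijn's device for handling $2^\kappa$ factors \cite{debruijn}, \cite[Section~3]{bergman}, adapted to preorders.

\begin{lemma}\label{finite}
Let $\trianglelefteq$ be either $\leq$ or $\preceq$; in the second case let all representations in this lemma be unital. Suppose that for each finite non-empty $J$ there is a non-empty set $\Phi_J$ of at most $\kappa$ monotone representations of $P_J$, each over a non-empty set of size at most $\kappa$, such that
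\[
\bigl(\varphi(u)\subseteq\varphi(v)\text{ for all }\varphi\in\Phi_J\bigr)\ \Longrightarrow\ u\trianglelefteq v.
\]
Then whenever $|I|\leq2^\kappa$ there is a representation $\theta$ of $P_I$ over $\Omega$ such that $\theta(u)\subseteq\theta(v)$ if and only if $u\trianglelefteq v$.
\end{lemma}

\begin{proof}
Any map between sets of colours induces a homomorphism of coproducts that preserves $\trianglelefteq$. Assume that $I\subseteq\wp(\Omega)$. For each finite $E\subseteq\Omega$, let $\pi_E\colon P_I\to P_{\wp(E)}$ be induced by $i\mapsto i\cap E$. Given words $u,v$, choose $E$ so that this map is injective on the colours that occur in them. Some map $\wp(E)\to I$ then undoes it on those colours, so $\pi_E(u)\trianglelefteq\pi_E(v)$ implies $u\trianglelefteq v$.

Let $\theta$ be the disjoint union of $\kappa$ copies of each representation $u\mapsto\varphi(\pi_E(u))$, where $E$ is finite and $\varphi\in\Phi_{\wp(E)}$. Its base has size $\kappa$, and $\theta(u)\subseteq\theta(v)$ implies $u\trianglelefteq v$. The converse holds because $\theta$ is monotone, and is unital in the second case.
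\end{proof}

\section{Negative result: the coproduct does not embed}\label{negative}

The following proof is a transfinite version of the fooling set argument for set disjointness in communication complexity; see \cite{KN}.

\begin{thm}\label{mono}
If $|X|<2^\kappa$, then every semigroup homomorphism $\varphi\colon\Rel(\Omega)\to\Rel(X)$ preserves inclusion.
\end{thm}

\begin{proof}
Let $r\subseteq s$. Choose injections $g$ and $g_\alpha$, for $\alpha<\kappa$, from $\Omega$ to $\Omega$, with pairwise disjoint ranges. The product of any one of them with its own converse is $1$, and its product with the converse of any other is $\emptyset$. For $A\subseteq\kappa$ put
\[
p_A=rg\cup\bigcup_{\alpha\in A}sg_\alpha,\qquad
q_A=g\cv\cup\bigcup_{\alpha\in\kappa\setminus A}g_\alpha\cv.
\]
Composition distributes over unions, so
\[
p_Aq_B=\begin{cases} r&\text{if }A\subseteq B,\\ s&\text{otherwise.}\end{cases}
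\]
Let $(x,y)\in\varphi(r)$. Since $r=p_Aq_A$, for each $A$ there is $z_A\in X$ with $(x,z_A)\in\varphi(p_A)$ and $(z_A,y)\in\varphi(q_A)$. As $|X|<2^\kappa$, there are distinct $A,B$ with $z_A=z_B$, and we may name them so that $A\not\subseteq B$. Then $(x,y)\in\varphi(p_A)\varphi(q_B)=\varphi(s)$.
\end{proof}

\begin{thm}\label{no}
Let $2\leq|I|\leq2^\kappa$. The following are equivalent.
\begin{enumerate}
\item $P_I$ embeds in $\Rel(X)$ as a monoid.
\item $P_I$ embeds in $\Rel(X)$ as a semigroup.
\item $|X|\geq2^\kappa$.
\end{enumerate}
In particular, $\Rel(\Omega)$ does not contain the monoid coproduct of two copies of itself.
\end{thm}

\begin{proof}
Since $|P_I|=2^\kappa$, a disjoint union of copies of the Cayley representation shows that (3) implies (1). Clearly (1) implies (2).

Suppose that $|X|<2^\kappa$. Take distinct colours $i,j$ and let $e=[\emptyset]_i$ and $d=[\nabla]_j$. These are idempotent in $P_I$, and $e\leq\Lambda\leq d$. Hence
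\begin{equation}\label{eq:kur}
ed\leq eed\leq eded\leq edd\leq ed.
\end{equation}
By Theorem~\ref{mono} and \eqref{eq:sound}, every representation over $X$ identifies $ed$ with $eded$. These are distinct reduced words, so (2) fails.
\end{proof}

The second factor need not be large. If a monoid $N$ has a unit $t\neq1$, the same calculation with $d=t\nabla t^{-1}$ shows that the coproduct of $\Rel(\Omega)$ and $N$ does not embed in $\Rel(X)$ when $|X|<2^\kappa$. This applies, for example, to the two-element group.

\section{Embedding the ordered coproduct}\label{semigroup}

In this section we prove the following.

\begin{thm}\label{semi}
If $|I|\leq 2^\kappa$, there is a semigroup homomorphism $\theta\colon P_I\to\Rel(\Omega)$ such that $\theta(u)\subseteq\theta(v)$ if and only if $u\leq v$.
\end{thm}

By Lemma~\ref{finite} we may assume for the proof that $I$ is finite. We say that a word \emph{contracts upwards} to $u$ if $u$ can be obtained from it by merges and by deletions of letters $[a]_i$ with $a\subseteq1$. It \emph{contracts downwards} to $u$ if the same holds with deletions of letters $[a]_i$ with $a\supseteq1$. In both cases the empty sequence of steps is allowed.

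\subsection{Approximating the identity}

Fix a finite set $F\subseteq\Omega$, and a word $w_0$ in which the relation of every letter is contained in $F\times F$. There are $\kappa$ such pairs $(F,w_0)$. We shall construct an upward closed set of words that contains $w_0$, in which a suitable finite part of $1$ can be inserted at any position that has only finite relations to its left.

For a word $p$, let $G(p)$ be the union of $F$ and the ranges of the relations in the letters of $p$. We define two kinds of step on words. A \emph{descent} $z\to y$ is one of
\[
\begin{array}{lll}
\text{shrink:}& p[a]_iq\to p[a']_iq &\text{where }a'\subseteq a,\\
\text{merge:}& p[a]_i[b]_iq\to p[ab]_iq,\\
\text{erase:}& p[a]_iq\to pq&\text{where }1_{G(p)}\subseteq a.
\end{array}
\]
A \emph{simplification} $z\rightsquigarrow z'$ is one of
\[
\begin{array}{lll}
\text{merge:}& p[a]_i[b]_iq\rightsquigarrow p[ab]_iq,\\
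\text{drop:}& p[a]_iq\rightsquigarrow pq&\text{where }a\subseteq1,\\
\text{trim:}& p[a]_iq\rightsquigarrow p[1_{G(p)}a]_iq.
\end{array}
\]
We write $\to^*$ for the reflexive and transitive closure of $\to$. Since $\ran(ab)\subseteq\ran(b)$, a step of either kind performed inside a prefix $p$ never enlarges $G(p)$.

\begin{lemma}\label{commute}
If $z\to y$ and $z\rightsquigarrow z'$, then there is a word $y'$ such that $z'\to^*y'$ and either $y'=y$ or $y\rightsquigarrow y'$.
\end{lemma}

\begin{proof}
Suppose first that the two steps act on disjoint sets of letters. Perform the descent in $z'$, and the simplification in $y$, calling the result of the latter $y'$. Both steps are still legal: letters to be merged remain adjacent, and an erasure remains possible because the relevant set $G(p)$ has not grown. The two results agree unless the simplification is a trim. In that case the set used for trimming in $y$ may be smaller than the one used in $z$, and one further shrink leads to $y'$.

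Now suppose that the steps have a letter in common. All the letters involved then have the same colour, which we omit. We consider the three possible descents.

\emph{The descent shrinks a letter.} The simplification can be performed at the same place in $y$. Its result $y'$ is $z'$, or is obtained from $z'$ by a shrink.

\emph{The descent is a merge}, with $z=p[a][b]q$ and $y=p[ab]q$.
\begin{itemize}
\item If the simplification is the same merge, then $z'=y$. If it merges $[a]$ or $[b]$ with a third letter, let $y'$ be the result of merging all three.
\item If it drops $[a]$, then $ab\subseteq b$, so $z'\to y$ by a shrink. Dropping $[b]$ is similar.
\item If it trims $[a]$, then merging in $z'$ gives $p[1_{G(p)}ab]q$, which is a trim of $y$.
\item If it trims $[b]$, then merging in $z'$ gives $y$, because $a\,1_{G(p[a])}=a$.
\end{itemize}

\emph{The descent is an erasure}, with $z=p[a]q$, $y=pq$ and $1_{G(p)}\subseteq a$.
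\begin{itemize}
\item If the simplification drops $[a]$, then $z'=y$.
\item If it trims $[a]$, the trimmed relation still contains $1_{G(p)}$, so $z'\to y$ by an erasure.
\item If it merges $[a]$ with the last letter $[c]$ of $p$, then $ca\supseteq c\,1_{G(p)}=c$, so $z'\to y$ by a shrink.
\item If it merges $[a]$ with the first letter $[c]$ of $q$, then $ac\supseteq1_{G(p)}c$. Shrinking $ac$ to $1_{G(p)}c$ turns $z'$ into a trim of $y$.
\end{itemize}
This covers all cases.
\end{proof}

Let $K$ be the set of words to which $w_0$ contracts upwards, and put
\[
L=\set{z: z\to^*u\text{ for some }u\in K}.
\]

\begin{lemma}\label{L}
The set $L$ contains $w_0$, and has the following properties.
\begin{enumerate}
\item If $z\in L$ and $z\leq z'$, then $z'\in L$.
\item If $pq\in L$, then $p[1_{G(p)}]_iq\in L$ for each colour $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $w_0\in K\subseteq L$. All relations occurring in words of $K$ are contained in $F\times F$, so trimming does not change these words. Hence $K$ is closed under simplifications. By Lemma~\ref{commute} and induction on the number of descents needed to reach $K$, so is $L$. Also, by definition, if $z'\to z$ and $z\in L$ then $z'\in L$.

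For (1), consider a single step in the definition of $\leq$. Enlarging a letter, replacing $[ab]_i$ by $[a]_i[b]_i$, and inserting $[1]_i$ are each undone by a descent. Merging, and deleting $[1]_i$, are simplifications. So every step preserves membership of $L$. For (2), the inserted letter can be erased.
\end{proof}

\subsection{A representation on $\kappa$ points}

Define a preorder on words by
\[
p\sqsubseteq p'\iff \text{for every word }q,\ (pq\in L\Rightarrow p'q\in L).
\]
It is preserved by multiplication on the right, and Lemma~\ref{L} gives
\begin{equation}\label{eq:support}
p\leq p'\Rightarrow p\sqsubseteq p',\qquad\qquad p\sqsubseteq p[1_{G(p)}]_i.
\end{equation}
Let $X$ be the set of words in which the relation of every letter is finite. Then $|X|=\kappa$, and $G(x)$ is finite for each $x\in X$. Modifying \Zar's formula, we put
\[
\varphi_i(a)=\set{(x,y)\in X\times X: y\sqsubseteq x[a']_i\text{ for some finite }a'\subseteq a}.
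\]

\begin{lemma}\label{rep}
The maps $\varphi_i$ define a monotone representation $\varphi=\varphi^{F,w_0}$ of $P_I$. For every word $v$, if $(\Lambda,w_0)\in\varphi(v)$ then $v\in L$.
\end{lemma}

\begin{proof}
Each $\varphi_i$ clearly preserves inclusion. If $y\sqsubseteq x[a']_i$ and $z\sqsubseteq y[b']_i$, then $z\sqsubseteq x[a']_i[b']_i\sqsubseteq x[a'b']_i$. So $\varphi_i(a)\varphi_i(b)\subseteq\varphi_i(ab)$. Conversely, let $z\sqsubseteq x[c]_i$ with $c\subseteq ab$ finite. Choose finite $a'\subseteq a$ and $b'\subseteq b$ with $c\subseteq a'b'$. Then $y=x[a']_i$ belongs to $X$, and $(x,y)\in\varphi_i(a)$ and $(y,z)\in\varphi_i(b)$.

Next we show that
\begin{equation}\label{eq:one}
\varphi_i(1)=\set{(x,y)\in X\times X:y\sqsubseteq x},
\end{equation}
which does not depend on $i$. If $a'\subseteq1$, then $x[a']_i\leq x$, and this gives the inclusion from left to right. The other inclusion follows from the second part of \eqref{eq:support}, because $1_{G(x)}$ is finite.

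By induction on the length of $v$, starting from \eqref{eq:one}, $(x,y)\in\varphi(v)$ implies $y\sqsubseteq xv$. So $(\Lambda,w_0)\in\varphi(v)$ implies $w_0\sqsubseteq v$. As $w_0\in L$, we get $v\in L$.
\end{proof}

It remains to show that these representations detect every failure of $\leq$. The proof also gives a finite test for $\leq$.

\begin{pro}\label{test}
For words $w,w'$ the following are equivalent.
\begin{enumerate}
\item $w\leq w'$.
\item $\varphi^{F,w_0}(w)\subseteq\varphi^{F,w_0}(w')$ for every pair $(F,w_0)$.
\item There are $n\geq0$ and words $[a_1]_{i_1}\cdots[a_n]_{i_n}$ and $[b_1]_{i_1}\cdots[b_n]_{i_n}$, with $a_j\subseteq b_j$ for all $j$, such that $w$ contracts upwards to the first and $w'$ contracts downwards to the second.
\end{enumerate}
\end{pro}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by \eqref{eq:sound}. Assume (2).

For a subsequence $\sigma$ of the letters of $w$, let $c_\sigma$ be the corresponding subproduct. For finite $F$, let $c_\sigma^F$ be the product obtained after intersecting each factor with $F\times F$, with $c_\sigma^F=1_F$ when $\sigma$ is empty. Each pair in $c_\sigma$ belongs to $c_\sigma^F$ for all sufficiently large $F$. There are finitely many $\sigma$, and finitely many subproducts $b$ of $w'$. So we can choose a finite $F$ such that, for all of them,
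\begin{equation}\label{eq:adequate}
c_\sigma^F\subseteq b\ \Longrightarrow\ c_\sigma\subseteq b.
\end{equation}
Let $w_0$ be obtained from $w$ by intersecting each relation with $F\times F$, and let $\varphi=\varphi^{F,w_0}$. The successive prefixes of $w_0$ witness that $(\Lambda,w_0)\in\varphi(w)$. By (2) and Lemma~\ref{rep}, $w'\in L$. So there is a word $u$ such that $w_0$ contracts upwards to $u$ and $w'\to^*u$.

Repeat in $w$ the merges and deletions that lead from $w_0$ to $u$. At each stage, the relation in a letter of the word derived from $w_0$ has the form $c_\sigma^F$, and its counterpart in the word derived from $w$ is $c_\sigma$. When such a letter is deleted we have $c_\sigma^F\subseteq1$, and so $c_\sigma\subseteq1$ by \eqref{eq:adequate} with $b=1$. Thus we obtain an upward contraction of $w$.

Similarly, repeat in $w'$ the merges and erasures in $w'\to^*u$, omitting the shrinks. At each stage, every relation in the original sequence of words is contained in its counterpart, which is a subproduct $b$ of $w'$. When a letter is erased we have $1_F\subseteq b$, and so $1\subseteq b$ by \eqref{eq:adequate} with $\sigma$ empty. Thus we obtain a downward contraction of $w'$.

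Both contractions have the same sequence of colours as $u$. At any position, the relation in $u$ is some $c_\sigma^F$. The first contraction has $c_\sigma$ there, and the second has a subproduct $b\supseteq c_\sigma^F$ of $w'$. By \eqref{eq:adequate}, $c_\sigma\subseteq b$. This proves (3).
\end{proof}

Theorem~\ref{semi} now follows from Proposition~\ref{test} and Lemma~\ref{finite}. Two words involve only finitely many colours, so conditions (1) and (3) of the proposition are equivalent for arbitrary $I$.

\section{Representing the identity by equality}\label{monoid}

Unital representations satisfy further laws. For distinct colours $i,j$, a monotone unital representation sends $[\emptyset]_i$ and $[\emptyset]_j$ to subsets of the equality relation, and these commute. Thus $[\emptyset]_i[\emptyset]_j\preceq[\emptyset]_j[\emptyset]_i$, although Proposition~\ref{test} shows that this inequality fails for $\leq$. We show that, once again, a small base imposes no laws beyond those that follow from monotonicity.

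\begin{thm}\label{unital}
If $|I|\leq 2^\kappa$, there is a monoid homomorphism $\theta'\colon P_I\to\Rel(\Omega)$ such that $\theta'(u)\subseteq\theta'(v)$ if and only if $u\preceq v$.
\end{thm}

As before, we may assume for the proof that $I$ is finite. We repeatedly use the fact that every $a\in\Rel(\Omega)$ can be written as
\begin{equation}\label{eq:tab}
a=h\cv k,\quad\text{where $h,k$ are functions from one set $N\subseteq\Omega$ to $\Omega$.}
\end{equation}
To see this, index the pairs in $a$ by a subset $N$ of $\Omega$, and let $h,k$ give their coordinates. The next lemma is a standard consequence of the description of functions as adjoints; compare \cite{CKW}.

\begin{lemma}\label{converse}
A monoid homomorphism $\psi\colon\Rel(\Omega)\to\Rel(Y)$ that preserves inclusion also preserves converse, and sends partial functions to partial functions.
\end{lemma}

\begin{proof}
Let $f$ be a total function, $R=\psi(f)$ and $S=\psi(f\cv)$. From $1\subseteq ff\cv$ and $f\cv f\subseteq1$ we get $1_Y\subseteq RS$ and $SR\subseteq1_Y$. Given $y\in Y$, choose $z$ with $(y,z)\in R$ and $(z,y)\in S$. If $(y,z')\in R$, then $(z,z')\in SR$, so $z'=z$. If $(z',y)\in S$, then $(z',z)\in SR$, so again $z'=z$. Hence $S=R\cv$.

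By \eqref{eq:tab}, any relation has the form $a=h\cv1_Nk$ with $h,k$ total functions. The relation $\psi(1_N)$ is contained in $1_Y$, so it is symmetric. Therefore
\[
\psi(a\cv)=\psi(k)\cv\psi(1_N)\psi(h)=\psi(a)\cv.
\]
Finally, a relation $f$ is a partial function exactly when $f\cv f\subseteq1$, and this condition is now preserved.
\end{proof}

\subsection*{Folding a path}

Fix a monotone unital representation $\psi$ over $Y$, a word $w=[c_1]_{i_1}\cdots[c_m]_{i_m}$, and a pair $(y,y')\in\psi(w)$. A \emph{labelled tree} is a finite tree whose nodes are divided into \emph{points} and \emph{cells}, with each edge joining a cell to a point, together with the following data.
\begin{itemize}
\item Each point $p$ has an element $y_p\in Y$. Each cell $C$ has a colour $i(C)$, a set $N_C\subseteq\Omega$ and an element $z_C\in Y$.
\item Each edge $Cp$ has a function $t_{Cp}\colon N_C\to\Omega$ such that $(z_C,y_p)\in\psi_{i(C)}(t_{Cp})$.
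\item There is a distinguished walk $p_0,C_1,p_1,\ldots,C_m,p_m$, with repetitions allowed, such that $y_{p_0}=y$, $y_{p_m}=y'$, and for $1\leq j\leq m$,
\begin{equation}\label{eq:walk}
i(C_j)=i_j,\qquad t_{C_jp_{j-1}}\cv\, t_{C_jp_j}\subseteq c_j.
\end{equation}
\end{itemize}
By Lemma~\ref{converse}, any two neighbours $p,q$ of a cell $C$, equal or not, satisfy
\begin{equation}\label{eq:pair}
(y_p,y_q)\in\psi_{i(C)}(t_{Cp}\cv\, t_{Cq}).
\end{equation}
Call the tree \emph{folded} if distinct edges at a cell carry distinct functions, and distinct cells adjacent to a point have distinct colours. The next argument is in the style of the foldings of Munn \cite{munn} and Stallings \cite{stallings}.

\begin{lemma}\label{fold}
There is a folded labelled tree.
\end{lemma}

\begin{proof}
Take a sequence in $Y$ witnessing $(y,y')\in\psi(w)$, and factorise each $c_j$ as in \eqref{eq:tab}. By Lemma~\ref{converse}, this gives a labelled tree that is a path with $m$ cells. Now choose a labelled tree with as few nodes as possible. Note that identifying two neighbours of a node in a tree, along with the edges joining them to that node, gives a smaller tree.

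Suppose that $t_{Cp}=t_{Cq}$ for distinct points $p,q$. Since $\psi_{i(C)}(t_{Cp})$ is a partial function, $y_p=y_q$. Identifying $p$ with $q$ gives a smaller labelled tree, a contradiction.

Suppose that distinct cells $C,D$ of the same colour $i$ are adjacent to a point $p$. Write $t_{Cp}\,t_{Dp}\cv=h\cv k$, where $h,k$ have common domain $N$. Then $\ran(h)\subseteq N_C$, $\ran(k)\subseteq N_D$ and $h\,t_{Cp}=k\,t_{Dp}$. Also
\[
(z_C,z_D)\in\psi_i(t_{Cp})\psi_i(t_{Dp})\cv=\psi_i(h)\cv\psi_i(k),
\]
so there is $z\in Y$ with $(z,z_C)\in\psi_i(h)$ and $(z,z_D)\in\psi_i(k)$. Identify $C$ with $D$, and give the resulting cell the colour $i$, the set $N$ and the element $z$. Label its edge to a former neighbour $q$ of $C$ by $h\,t_{Cq}$, and its edge to a former neighbour $q$ of $D$ by $k\,t_{Dq}$. These rules agree at $p$, the only common neighbour. The condition on edges holds by the choice of $z$, and \eqref{eq:walk} is preserved because $h\cv h\subseteq1$ and $k\cv k\subseteq1$. Again we have a smaller labelled tree, a contradiction.
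\end{proof}

\subsection*{Representations determined by finite data}

A \emph{seed} consists of a finite set $F\subseteq\Omega$ and a finite tree of points and coloured cells, with at least one point, in which each cell $C$ has a \emph{finite} set $E_C\subseteq\Omega$ and each edge $Cp$ has a function $s_{Cp}\colon E_C\to\Omega$. We require that the tree be folded, in the same sense as above. A seed makes no reference to $Y$, and up to isomorphism there are at most $\kappa$ seeds.

From a seed we build a set $X$ covered by coloured subsets, called \emph{sheets}. At stage $0$, take for each cell $C$ a sheet that is a copy of $\Omega^{E_C}$ and has the colour of $C$. For each edge $Cp$, identify the element $s_{Cp}$ of this sheet with the point $p$. (If there are no cells, stage $0$ consists of the single point.) Since the seed is folded, no two elements of one sheet are identified, and sheets of the same colour are disjoint. An element that lies in two of these sheets is a point of the seed.

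At stage $n+1$, consider each element $x$ created at stage $n$, and each colour $i$ such that $x$ is not yet in a sheet of colour $i$. Add a sheet of colour $i$ that is a copy of $\Omega^F$, identifying the inclusion map $F\to\Omega$ with $x$. We call $x$ the \emph{root} of this sheet. All its other elements are new.

Let $X$ be the result after $\omega$ stages. Then $1\leq|X|\leq\kappa$, and for each $i$ the sheets of colour $i$ partition $X$. Let $\chi_i(a)$ consist of the pairs $(x,x')$ that lie in a common sheet $\Omega^E$ of colour $i$ and satisfy
\[
(x(n),x'(n))\in a\quad\text{for all }n\in E.
\]
Composition on each sheet is computed coordinatewise, so the maps $\chi_i$ define a monotone unital representation $\chi$ of $P_I$.

\begin{lemma}\label{seed}
If $w\not\preceq w'$, then $\chi(w)\not\subseteq\chi(w')$ for the representation $\chi$ of some seed.
\end{lemma}

\begin{proof}
Choose a monotone unital $\psi$ and a pair $(y,y')\in\psi(w)\setminus\psi(w')$. Take a folded labelled tree as in Lemma~\ref{fold}. Choose finite sets $F\subseteq\Omega$ and $E_C\subseteq N_C$, and let $s_{Cp}$ be the restriction of $t_{Cp}$ to $E_C$. By taking these sets large enough we can ensure that the result is folded, and that for every subproduct $b$ of $w'$, every cell $C$ and all neighbours $p,q$ of $C$,
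\begin{equation}\label{eq:large}
1_F\subseteq b\Rightarrow1\subseteq b,\qquad\qquad
s_{Cp}\cv\, s_{Cq}\subseteq b\Rightarrow t_{Cp}\cv\, t_{Cq}\subseteq b.
\end{equation}
Indeed, each of these finitely many requirements is met by including at most one element. Let $\chi$ be the representation of this seed. By \eqref{eq:walk}, $(p_0,p_m)\in\chi(w)$.

Suppose that $(p_0,p_m)\in\chi(w')$. Let $v$ be a shortest subsequence of $w'$ such that $\psi(v)\subseteq\psi(w')$ and $(p_0,p_m)\in\chi(v)$. Fix a path in $X$ witnessing the latter, with one step for each letter of $v$. Each step takes place in a unique sheet having the colour of its letter. By a \emph{run} we mean a maximal interval of consecutive steps taking place in the same sheet.

We claim that all steps take place in sheets of stage $0$. Otherwise, choose a sheet $S$ of the latest stage used by the path, and consider a run in $S$. Each end of this run is $p_0$ or $p_m$, or belongs to another sheet used by the path. An element of $S$ other than its root is not a point of the seed, and any other sheet containing it has a later stage. So both ends of the run are the root of $S$. Let $i$ be the colour of $S$, and let $b$ be the product of the relations read during the run. Then $1_F\subseteq b$, so $1\subseteq b$ by \eqref{eq:large}, and hence $1_Y\subseteq\psi_i(b)$. Deleting the letters of the run gives a shorter subsequence $v'$ with $\psi(v')\subseteq\psi(v)$ and $(p_0,p_m)\in\chi(v')$. This contradiction proves the claim.

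It follows that each run takes place in the sheet of some cell $C$, and goes from a neighbour $p$ of $C$ to a neighbour $q$ of $C$. If $b$ is the product of the relations read during the run, then $s_{Cp}\cv\, s_{Cq}\subseteq b$. By \eqref{eq:large} and \eqref{eq:pair}, $(y_p,y_q)\in\psi_{i(C)}(b)$. Composing over all the runs gives $(y,y')\in\psi(v)\subseteq\psi(w')$. This also holds if $v$ is empty, since then $p_0=p_m$ and $y=y'$. We have contradicted the choice of $(y,y')$.
\end{proof}

Theorem~\ref{unital} now follows from Lemmas~\ref{seed} and~\ref{finite}.

\section{Consequences}\label{consequences}

We can now say exactly how much of the coproduct survives in a representation on fewer than $2^\kappa$ points.

\begin{thm}\label{exact}
Let $|I|\leq2^\kappa$, let $\kappa\leq|X|<2^\kappa$, and let $u,v\in P_I$.
\begin{enumerate}
\item Every semigroup homomorphism $P_I\to\Rel(X)$ identifies $u$ and $v$ if and only if $u\leq v$ and $v\leq u$.
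\item Every monoid homomorphism $P_I\to\Rel(X)$ identifies $u$ and $v$ if and only if $u\preceq v$ and $v\preceq u$.
\end{enumerate}
In each case there is a single homomorphism that makes no other identifications.
\end{thm}

\begin{proof}
By Theorem~\ref{mono}, every representation over $X$ is monotone. So the stated pairs are identified, by \eqref{eq:sound} and by the definition of $\preceq$ respectively. A disjoint union of $|X|$ copies of the representation in Theorem~\ref{semi}, or in Theorem~\ref{unital}, identifies no others.
\end{proof}

The identity \eqref{eq:kur} used one relation below $1$ and another above it. For semigroup embeddings, the obstruction disappears if either kind is absent. The next result applies to the left total relations and to the partial functions, for example. For the reflexive relations, Bergman \cite{bergman} already obtained a monoid embedding.

\begin{cor}
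Let $M_i$, for $i\in I$, be submonoids of $\Rel(\Omega)$, where $|I|\leq2^\kappa$. Suppose that none of them has a member properly contained in $1$, or that none of them has a member properly containing $1$. Then their monoid coproduct embeds in $\Rel(\Omega)$ as a semigroup.
\end{cor}

\begin{proof}
The coproduct is the submonoid of $P_I$ generated by the letters $[a]_i$ with $a\in M_i$. Let $u,v$ be reduced words in these letters, with $u\leq v\leq u$. Under the first hypothesis, neither word has a proper upward contraction. Condition (3) of Proposition~\ref{test} then shows that each is at most as long as the other. Every proper contraction shortens a word, so the same condition shows that $u$ and $v$ have the same colours and that each letter of either is contained in the corresponding letter of the other. Hence $u=v$. Under the second hypothesis, use downward contractions instead. In both cases the homomorphism of Theorem~\ref{semi} is injective on the coproduct.
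\end{proof}

\section{Open problems}

Condition (3) of Proposition~\ref{test} refers only to products of the given letters. So Theorem~\ref{semi} also embeds the ordered coproduct of any family of at most $2^\kappa$ submonoids of $\Rel(\Omega)$. We do not know whether this extends to ordered monoids that are embedded in $\Rel(\Omega)$ only as ordered semigroups, with the identity element represented by an arbitrary idempotent relation.

We saw in Section~\ref{negative} that the coproduct of $\Rel(\Omega)$ with a monoid $N$ does not embed in $\Rel(\Omega)$ if $N$ has a non-trivial unit. For which $N$ does it embed?

Finally, the proof of Theorem~\ref{mono} needs $\Omega$ to be infinite. For finite $n$, how large must $m$ be before there is a homomorphism from the relations on $n$ points to the relations on $m$ points that fails to preserve inclusion?

\begin{thebibliography}{99}

\bibitem{araujo} J.~Ara\'ujo and F.~Wehrung, Embedding properties of endomorphism semigroups, \emph{Fund. Math.} 202 (2009), 125--146. arXiv:0801.2644.

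\bibitem{bergman} G.~M. Bergman, Some results on embeddings of algebras, after de Bruijn and McKenzie, \emph{Indag. Math. (N.S.)} 18 (2007), 349--403. arXiv:math/0606407.

\bibitem{debruijn} N.~G. de Bruijn, Embedding theorems for infinite groups, \emph{Indag. Math.} 19 (1957), 560--569.

\bibitem{CKW} A.~Carboni, G.~M. Kelly and R.~J. Wood, A 2-categorical approach to change of base and geometric morphisms I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991), 47--95.

\bibitem{elliott} L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne and Y.~P\'eresse, Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones, \emph{Trans. Amer. Math. Soc.} 376 (2023), 8023--8093. arXiv:1912.07029.

\bibitem{hirsch} R.~Hirsch, The class of representable ordered monoids has a recursively enumerable, universal axiomatisation but it is not finitely axiomatisable, \emph{Log. J. IGPL} 13 (2005), 159--171.

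\bibitem{kuratowski} C.~Kuratowski, Sur l'op\'eration $\overline{A}$ de l'Analysis Situs, \emph{Fund. Math.} 3 (1922), 182--199.

\bibitem{KN} E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}, Cambridge University Press, 1997.

\bibitem{munn} W.~D. Munn, Free inverse semigroups, \emph{Proc. London Math. Soc.} (3) 29 (1974), 385--404.

\bibitem{stallings} J.~R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{wehrung} F.~Wehrung, Embedding coproducts of partition lattices, \emph{Acta Sci. Math. (Szeged)} 73 (2007), 429--443. arXiv:0709.4469.

\bibitem{zarecki} K.~A. \Zar, The representation of ordered semigroups by binary relations (Russian), \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1959), no.~6, 48--50.

\end{thebibliography}

\end{document}
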